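# Exact Equivalence of Yang-Mills Theory and Its Cho–Faddeev–Niemi Reformulation in the Presence of Gribov Copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the absolute minimum of the reduction functional determines the Cho–Faddeev–Niemi (CFN) variables uniquely, up to a finite global symmetry, for almost every gauge field. This holds for every compact connected gauge group, every adjoint orbit for the color field and every dimension $d\ge2$, both on a closed manifold and on a finite lattice. The equivalence of Yang-Mills theory and its CFN reformulation thereby becomes exact, although Gribov copies exist. On the lattice we obtain a partition function with a positive Faddeev–Popov determinant, and a volume-independent bound on the ambiguity caused by nearly minimal copies. We also show that the fundamental region is star-shaped, and that integrating over all copies gives a different condensate of mass dimension two.

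## 1. Introduction

The CFN decomposition [1,2] splits a Yang-Mills field into a restricted field $V$, which keeps a color field $n$ covariantly constant, and a gauge covariant remainder $X$. Since $n$ is not one of the original variables, a rule is needed to determine it.

Following Shabanov [3], Kondo, Murakami and Shinohara [4] identified the enlarged gauge symmetry of the new variables for $SU(2)$. They reduced it by minimizing $\int X^2$, a rule known as the new maximal Abelian gauge (MAG) or the reduction condition. A Faddeev–Popov argument then leads to a "Yang-Mills theory II" equivalent to the original theory. The construction was later extended to $SU(N)$ [5,6].

That argument presupposes a unique solution. The differential form of the condition has Gribov copies [7], so Ref. [4] prescribes the absolute minimum. However, the absolute minimum need not be unique either, as Kondo has recently emphasized [8]. If this happened with positive probability, $V$, $X$ and the monopole current would not be functions of the gauge field.

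Partial answers are available. Schaden [9] and Golterman and Shamir [10] proved that a signed sum over all lattice copies reproduces the observables of the original theory. That sum does not select a color field. In the Landau gauge, degenerate absolute minima occur only on the boundary of a convex fundamental region [11], but the proof uses the linearity of the gauge condition. For the nonlinear MAG condition, Capri et al. [12] studied the region of local minima and left the fundamental region as an open problem.

In this paper we answer the following questions.

1. **Does the absolute minimum determine the new variables?** It always exists. For almost every field it is unique up to a finite global group $W$, which is $n\to-n$ for $SU(2)$.
2. **Is the answer stable in a large volume?** Copies within $\varepsilon$ of the minimum change a lattice variable $X_\ell$ by at most $C\sqrt\varepsilon$ on average, with $C$ independent of the volume.
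3. **What is the exact partition function?** It has the form proposed in [4], restricted to a star-shaped region on which the determinant is positive almost everywhere.
4. **Can the restriction be dropped?** No. Without it the condensate changes.

Several tools are borrowed. The relation between unique nearest points and differentiability of the distance is classical [13]. Concavity in the disorder is used in a related way for random systems [14], and testing null sets on finite-dimensional subspaces is the idea of prevalence [15]. These tools determine $X$ but not $n$. The additional step is to show that a restricted field with two inequivalent color fields almost never occurs at the minimum.

## 2. Yang-Mills theory at the absolute minimum

### 2.1 The reduction condition as a nearest-point problem

Let $G$ be compact and connected. Its Lie algebra $\mathfrak g$ has dimension $\gamma$ and carries an invariant inner product. The color field takes values in the adjoint orbit $\mathcal O=G/H$ of a noncentral element $n_0$. We write $\mathfrak h(n)$ for the centralizer of $n$, and $\mathfrak m(n)=[\mathfrak g,n]=\mathfrak h(n)^\perp$. We give $\mathcal O$ the metric in which $[\xi,n]$ has length $|\xi|$ for $\xi\in\mathfrak m(n)$.

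The group $H$ is connected and contains a maximal torus, so $W:=N(H)/H$ is finite. It acts freely on $\mathcal O$ by $(\mathrm{Ad}(g)n_0)\cdot w=\mathrm{Ad}(gw)n_0$. This action commutes with $G$, and

$$\mathfrak h(n')=\mathfrak h(n)\iff n'\in n\cdot W. \tag{2.1}$$

For $SU(N)$, $W$ is the permutation group $S_N$ in the maximal option of [5]. It is trivial in the minimal option with $N\ge3$.

**Continuum.** Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$, with any principal $G$-bundle. The coupling is absorbed into the fields. A *decomposition* of a square-integrable connection $A$ is a triple $(n,V,X)$ with

$$A=V+X,\qquad D[V]n=0, \tag{2.2}$$

where $n$ is an $H^1$ section with values in $\mathcal O$ and $X\in L^2$. Its *cost* is $\|X\|^2=\int|X|^2$. We put

$$f(A):=\inf\|X\|^2, \tag{2.3}$$

and call a decomposition *minimal* if it attains the infimum.

For given $n$, the cheapest $X$ is the solution of $[X,n]=D[A]n$ lying in $\mathfrak m(n)$. For $SU(2)$ this is $X=n\times D[A]n$, so (2.3) is the reduction condition of [4].

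We call $V$ *reducible* if it has a parallel color field. Then $\sqrt f$ is the distance from $A$ to the set of reducible connections, and is therefore 1-Lipschitz.

**Lattice.** Let $\Lambda$ be a periodic lattice of side $L\ge3$ and dimension $d\ge2$, with set $E$ of positively oriented links $\ell=(x,y)$. We assume $(d-1)|\Lambda|\ge\dim\mathcal O$. A decomposition of $U\in G^E$ is defined by

$$U_\ell=e^{X_\ell}V_\ell,\qquad \mathrm{Ad}(V_\ell)n_y=n_x, \tag{2.4}$$

with cost $\|X\|^2=\sum_\ell|X_\ell|^2$. Again $\sqrt f$ is the distance to the reducible configurations.

The geodesics of $\mathcal O$ through $n$ are the curves $\mathrm{Ad}(e^{t\xi})n$ with $\xi\in\mathfrak m(n)$. Hence the least cost for given $n$ is attained with $X_\ell\in\mathfrak m(n_x)$, and equals

$$F(U,n)=\sum_\ell\mathrm{dist}_{\mathcal O}\big(n_x,\mathrm{Ad}(U_\ell)n_y\big)^2. \tag{2.5}$$

The $SU(2)$ functional used in simulations is treated in the Appendix.

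**Two basic properties.** For $\|a\|=1$, define $T_sA=A+sa$ in the continuum and $(T_sU)_\ell=e^{sa_\ell}U_\ell$ on the lattice. In formulas common to both cases we write $A$ for the configuration. Keeping $n$ and $V$ fixed, we find for every decomposition

$$f(T_sA)\le\|X+sa\|^2=\|X\|^2+2s\langle X,a\rangle+s^2. \tag{2.6}$$

On the lattice this follows from $\mathrm{dist}(e^{sa_\ell}U_\ell,V_\ell)=\mathrm{dist}(e^{X_\ell},e^{-sa_\ell})$, because the exponential map of a bi-invariant metric is 1-Lipschitz.

Next, a gauge transformation $e^{s\theta}$ of $(n,V)$ at fixed $A$ cannot lower the cost of a minimal decomposition. In the continuum it replaces $X$ by $X+sD[V]\theta+o(s)$. Hence

$$\chi:=D^\mu[V]X_\mu=0 \tag{2.7}$$

in the weak sense. On the lattice, the new distance on the link $\ell$ is at most $|X_\ell+s(\mathrm{Ad}(V_\ell)\theta_y-\theta_x)|+O(s^2)$. Hence

$$\chi_x:=\sum_{\ell=(x,y)}X_\ell-\sum_{\ell=(y,x)}\mathrm{Ad}(V_\ell^{-1})X_\ell=0. \tag{2.8}$$

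### 2.2 Existence of the minimum and choice of the measure

On the lattice the minimum exists by compactness.

In the continuum, we first note that $f$ is finite. Since $\mathcal O$ is simply connected, a Lipschitz color field exists on the two-skeleton of a triangulation of $M$. Radial extension into a simplex of dimension at least three preserves finiteness of the $H^1$ norm, so this field extends to all of $M$.

Now let $A_j\to A$ in $L^2$, and take decompositions of $A_j$ whose costs tend to $f(A)$. The equation $D[A_j]n_j=[X_j,n_j]$ bounds $n_j$ in $H^1$. Along a subsequence, $n_j\to n$ weakly in $H^1$ and almost everywhere, and $X_j\to X$ weakly in $L^2$.

The limit satisfies $D[A]n=[X,n]$ and $\|X\|^2\le f(A)$. It is therefore a minimal decomposition. Since the norms converge, $X_j\to X$ strongly.

Thus, *every square-integrable connection has a minimal decomposition.* The same argument shows that the minimal $X$, and the class $n\cdot W$, are $L^2$-continuous at every $A$ where they are unique.

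We call a Borel probability measure $\mu$ on the smooth connections *admissible* if its null sets are preserved by translations from some linear space $\mathcal S$ that is dense in the smooth adjoint-valued one-forms.

An example is the Gaussian measure with covariance $e^{-t\triangle}$, where $t>0$ and $\triangle$ is the Laplacian of a reference connection. Here $\mathcal S$ consists of the finite sums of eigenforms. Our almost-everywhere statements also pass to any measure with a density relative to an admissible one, such as a weight $e^{-S_{\rm YM}}$. On the lattice, "almost every" refers to the Haar measure.

We use the following criterion. *A Borel set $B$ is $\mu$-null if, for some finite-dimensional $\mathcal E\subset\mathcal S$, it meets every translate of $\mathcal E$ in a Lebesgue-null set.* Indeed, Fubini's theorem gives $\int_{\mathcal E}\mu(B-a)\,da=0$. So some translate of $B$ is null, and hence $B$ is null. The same argument applies to the orbits of $T_s$ on the lattice.

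### 2.3 Rigidity of the remaining field

Fix a direction $a$. Let $w_\varepsilon(A)$ be the supremum of $|\langle X-X',a\rangle|$ over pairs of decompositions of cost at most $f(A)+\varepsilon$. We apply (2.6) to $X$ with $s>0$ and to $X'$ with $-s$, and add the two inequalities. This gives

$$w_\varepsilon(A)\le\frac\varepsilon s+s+\frac{\delta_s(A)}{2s},\qquad \delta_s:=2f-f\circ T_s-f\circ T_{-s}. \tag{2.9}$$

The function $s\mapsto f(T_sA)$ is locally Lipschitz, so it is differentiable for almost every $s$. By the criterion of §2.2, it is differentiable at $s=0$ for almost every $A$, provided $a\in\mathcal S$ in the continuum. At such $A$ we have $\delta_s/s\to0$, and hence $w_0(A)=0$.

Letting $a$ run over a countable set with dense span, we conclude:

**(I)** *For almost every gauge field, all minimal decompositions have the same $V$ and $X$.*

On the lattice, (2.9) also gives a quantitative result. Let $a$ be a unit element $\xi\in\mathfrak g$ on a single link $\ell$. Let $p=e^{-S}/Z$ for a smooth action $S$, and let $D$ be the diameter of $G$.

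The function $u:=f-f\circ T_s$ satisfies $|u|\le2Ds$, because only one link has moved. Since $\delta_s=u-u\circ T_{-s}$, invariance of the Haar measure gives

$$\langle\delta_s\rangle=\int dU\,u\,(p-p\circ T_s)\le2DBs^2,\qquad B:=\langle|\partial_\xi S|\rangle. \tag{2.10}$$

Hence $\langle w_\varepsilon\rangle\le\varepsilon/s+(1+DB)s$.

For the Wilson action $S=\beta\sum_P(1-\mathrm{Re\,tr}\,U_P/N)$ with $\beta\ge0$, normalize the metric so that unit elements have operator norm at most one. Each link belongs to $2(d-1)$ plaquettes. Integration by parts then gives $B^2\le\langle(\partial_\xi S)^2\rangle=\langle\partial_\xi^2S\rangle\le2(d-1)\beta$. Optimizing over $s$, we obtain:

**(II)** *For the Wilson action at any coupling and in any volume, all decompositions within $\varepsilon$ of the absolute minimum satisfy*

$$\Big\langle\sup|(X_\ell-X'_\ell)\cdot\xi|\Big\rangle\le2\sqrt\varepsilon\,\Big(1+D\sqrt{2(d-1)\beta}\Big)^{1/2}. \tag{2.11}$$

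This also controls the response to a local change of the gauge field. Suppose that another link is moved by a distance $s$. A minimal decomposition of the new configuration, with $X$ readjusted on the moved link, is a decomposition of the old one within $4Ds$ of the minimum. The mean change of $X_\ell$ is therefore $O(\sqrt s)$, uniformly in the volume.

### 2.4 Uniqueness of the color field

Statement (I) does not yet determine $n$, since $V$ may have several parallel color fields. Suppose that $(n,V,X)$ and $(n',V,X)$ are both minimal.

Every $G$-invariant polynomial in $(n,n')$ is constant, because both fields are parallel. In the continuum this holds by the chain rule for bounded $H^1$ functions. Invariant polynomials separate the orbits of a compact group, so the pair $(n,n')$ stays on a single $G$-orbit.

By (2.1) there are two possibilities. Either $n'=n\cdot w$ with a constant $w\in W$, or $\mathfrak h(n)\ne\mathfrak h(n')$ at almost every point. We call the second case *degenerate*, and show that it almost never occurs.

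In a gauge where $n$ and $n'$ are constant, $V$ preserves both of them, while minimality makes $X$ orthogonal to both centralizers. Thus $X$ takes values in $\mathfrak q$, and $V$ in $\mathfrak k$ (on the lattice, in the common stabilizer, whose Lie algebra is $\mathfrak k$), where

$$\mathfrak k:=\mathfrak h(n)\cap\mathfrak h(n'),\qquad \mathfrak q:=\big(\mathfrak h(n)+\mathfrak h(n')\big)^\perp. \tag{2.12}$$

Write $\kappa=\dim\mathfrak k$ and $\omega=\dim\mathfrak q$. In the degenerate case $\kappa<\dim H$, so

$$\kappa+\omega=\gamma-2(\dim H-\kappa)\le\gamma-2. \tag{2.13}$$

We now combine this deficit with the condition $\chi=0$.

**Lattice.** Choose a rooted spanning tree. There are $b=(d-1)|\Lambda|+1$ links outside it. A gauge transformation equal to one at the root sets $V=1$ on the tree, and makes $n$ and $n'$ constant. Equation (2.8), solved from the leaves inward, determines $X$ on the tree from its values on the other links.

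A configuration with a degenerate minimum is therefore specified by the gauge transformation, the pair $(n,n')\in\mathcal O^2$, and $V$ and $X$ on $b$ links. These data form a semialgebraic set. By the fiber dimension formula [16], its dimension is at most

$$(|\Lambda|-1)\gamma+2\dim\mathcal O+b(\gamma-2)=|E|\gamma-2(b-\dim\mathcal O)<|E|\gamma. \tag{2.14}$$

Such a set is a finite union of manifolds of at most this dimension. Its image in $G^E$ under a smooth map is null.

**Continuum.** Let $A$ be smooth. Locally, $n$ minimizes $\int|dn+[A,n]|_{\mathcal O}^2$. This is the Dirichlet energy of a map into a compact manifold, plus smooth terms of first and zeroth order in $dn$.

The theorem of Schoen and Uhlenbeck [17] states that minimizers of such functionals are smooth outside a closed set of Hausdorff dimension at most $d-3$. For $d=2$ they are smooth everywhere [18]. Hence $n$ and $n'$ are both smooth near some point $x$ of a countable dense subset of $M$, which we fix in advance.

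Near $x$, a smooth gauge transformation makes $n$ and $n'$ constant. A further transformation in their common stabilizer sets $V_d=0$ in local coordinates. We count the possible Taylor polynomials of $A$ of order $r$ at $x$.

Let $N_r=\binom{r+d}{d}$. The space of all such polynomials has dimension $d\gamma N_r$. In the degenerate case, (2.7) can be solved for $\partial_dX_d$. By induction on the number of derivatives $\partial_d$, the polynomial is then a smooth function of the following data:

- the Taylor polynomial of order $r+1$ of the gauge transformation, with $\gamma N_{r+1}$ parameters;
- those of order $r$ of $V_i\in\mathfrak k$ and $X_i\in\mathfrak q$ for $i<d$, with $(d-1)(\kappa+\omega)N_r$ parameters;
- that of order $r$ of $X_d$ on the coordinate hyperplane through $x$ transverse to $\partial_d$, with $\omega(N_r-N_{r-1})$ parameters;
- the two subspaces $\mathfrak k$ and $\mathfrak q$, with at most $\gamma^2$ parameters.

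Since $N_{r\pm1}/N_r\to1$ as $r\to\infty$, the total number of parameters divided by $N_r$ tends to

$$\gamma+(d-1)(\kappa+\omega)\le d\gamma-2(d-1)<d\gamma. \tag{2.15}$$

There are finitely many pairs $(\kappa,\omega)$. For large $r$, the Taylor polynomial of $A$ at $x$ therefore lies in a fixed $\sigma$-compact null set.

Because $\mathcal S$ is dense, it has a finite-dimensional subspace that maps isomorphically onto the space of Taylor polynomials at $x$. The criterion of §2.2 shows that the connections in question form a null set. We take the union over the countably many points $x$.

Together with (I), this proves the main result.

**(III)** *For every compact connected $G$, every adjoint orbit and every $d\ge2$, almost every gauge field has exactly $|W|$ minimal decompositions. They are $(n\cdot w,V,X)$ with constant $w\in W$. This holds for every admissible measure in the continuum and for the Haar measure on the lattice.*

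Let $\Omega$ be the set of minimal triples, the *fundamental region*. The map from $\Omega/W$ to the gauge fields is onto and gauge equivariant. By (III) it is one-to-one over a gauge-invariant set of full measure, and its inverse is continuous there.

The Yang-Mills measure thus has a unique $W$-invariant lift to $\Omega$. This lift is Yang-Mills theory II, and *its $W$-invariant observables are exactly the observables of the original theory, up to null sets.* The enlarged symmetry is reduced to the original gauge group together with the global group $W$.

### 2.5 Independent variables and the partition function

To write the lattice measure explicitly, we must show that the minimum is almost never on the Gribov horizon.

For $U$ as in (III), $V$ has no nonzero parallel section $\theta_x\in\mathfrak m(n_x)$. Otherwise $\mathrm{Ad}(e^{s\theta})n$ would be a continuous family of minimizers. Consequently the map $X\mapsto\chi$ from $\bigoplus_\ell\mathfrak m(n_x)$ to $\bigoplus_x\mathfrak m(n_x)$ is onto, since its adjoint $\theta\mapsto\theta_x-\mathrm{Ad}(V_\ell)\theta_y$ is injective.

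Let $\mathcal M$ be the set of triples with $X_\ell\in\mathfrak m(n_x)$, $\chi=0$, and no such parallel section. It is a vector bundle over an open set of pairs $(n,V)$. With $m=\dim\mathcal O$, its dimension is

$$|\Lambda|m+|E|(\gamma-m)+(|E|-|\Lambda|)m=|E|\gamma.$$

Thus $\pi(n,V,X):=e^XV$ is a smooth map between manifolds of equal dimension.

Let $j(X_\ell)$ be the Jacobian of the exponential map of $\mathcal O$. It is real analytic with $j(0)=1$, so $J:=\prod_\ell j(X_\ell)$ vanishes on a null subset of each fiber of $\mathcal M$. The image of this set under $\pi$ is null. By Sard's theorem, the critical values of $\pi$ are null as well. Let $\Omega_0$ be the part of $\Omega$ lying over the remaining configurations that satisfy (III).

At a point of $\Omega_0$, each minimizing geodesic in (2.5) is unique by (I), and its endpoints are not conjugate. Hence $F$ is smooth nearby, and the first variation formula gives $\nabla_nF=-2\chi$.

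Locally, $\mathcal M$ is the zero set of the submersion $\chi(U,n)$. Regularity of $\pi$ then means that $\partial\chi/\partial n$ at fixed $U$ is invertible. Since we are at a minimum,

$$\Delta_{\rm FP}:=\det\big(\tfrac12\mathrm{Hess}_nF\big)>0\quad\text{on }\Omega_0.$$

Each of the $|W|$ minima now contributes one to $\int dn\,\delta(\chi)\Delta_{\rm FP}$.

Finally, $U_\ell\mapsto\mathrm{Ad}(U_\ell)n_y$ is a Riemannian submersion, and left multiplication by $e^{X_\ell}$ identifies its fibers isometrically. With Riemannian volume elements, this gives $dU=J\,dV\,dX$ at fixed $n$. Here $V_\ell$ runs over the coset defined by (2.4), and $X_\ell$ runs over $\mathfrak m(n_x)$. We have proved:

**(IV)** *For every bounded measurable $W$-invariant observable $\Phi$,*

$$\int dU\,e^{-S(U)}\,\Phi(U,n[U])=\frac1{|W|}\int_{\Omega_0}dn\,dV\,dX\;J\,\delta(\chi)\,\Delta_{\rm FP}\,e^{-S(e^XV)}\,\Phi(e^XV,n), \tag{2.16}$$

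*where $n[U]$ is an absolute minimizer. The measure on the right is positive.*

This is the exact counterpart of the partition function of [4]. The new ingredients are the region $\Omega_0$ and the factor $1/|W|$.

### 2.6 The fundamental region and the mass term

Let $(n,V,X)$ be a minimal decomposition of $A$ in the continuum, and let $0\le t<1$. For every reducible $V'$,

$$\begin{aligned}\|V+tX-V'\|^2&=t\|A-V'\|^2+(1-t)\|V-V'\|^2-t(1-t)\|X\|^2\\&\ge t^2\|X\|^2+(1-t)\|V-V'\|^2.\end{aligned} \tag{2.17}$$

Hence $(n,V,tX)$ is minimal for the square-integrable connection $V+tX$, and its restricted field is unique. On the lattice, the triangle inequality gives $\mathrm{dist}(e^{tX}V,V')\ge t\|X\|$, so $(n,V,tX)$ is minimal there too. Therefore, *the fundamental region is star-shaped in $X$ at fixed $n$ and $V$.*

In Yang-Mills theory II, the gauge-invariant mass term of [4] is $\frac12M_X^2f(A)$. It is a bounded or positive weight, so the equivalence also holds for the massive theory.

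Suppose that the minimal $X$ of $A$ is unique. Applying (2.6) at both $A$ and $A+a$, and using the continuity of $X$, we find

$$f(A+a)=f(A)+2\langle X,a\rangle+o(\|a\|). \tag{2.18}$$

Thus the mass term is differentiable almost everywhere, with gradient $M_X^2X$, although it is defined by a global minimization.

The words "almost every" cannot be removed from (III). Take $SU(2)$ on a flat torus, with $A_1=\lambda e_1$, $A_2=\lambda e_2$, all other components zero, and any $\lambda>0$. Suppose that the only minimizers were $\pm n$. Invariance under the connected group of translations would force $n$ to be constant.

A constant $n$ has cost density $\lambda^2(2-n_1^2-n_2^2)$, which is least on a whole circle. This contradicts the assumption. Fields with additional absolute minima therefore exist arbitrarily close to the vacuum.

## 3. Conclusion and discussion

We have shown that the absolute reduction condition defines a change of variables for almost every gauge field, with only the global ambiguity $W$. This gives the equivalence proposed in [4,5] without a weak-field assumption, for every compact connected gauge group. On the lattice the new measure is the positive measure (2.16), and the ambiguity from nearly minimal copies is bounded uniformly in the volume.

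The results concern regularized theories in a finite volume. We have not removed the ultraviolet cutoff, and (2.11) does not prove that the color field is unique in infinite volume. For groups other than $SU(2)$, the lattice results use the discretization (2.5). Their extension to the trace functionals used in $SU(3)$ simulations is left open.

## Appendix. The standard $SU(2)$ lattice functional

Let the links act as rotations on unit vectors, and consider the covariant form of the lattice MAG functional [19],

$$R(U,n)=\sum_\ell(1-n_x\cdot U_\ell n_y).$$

Define the currents $I_{x,\ell}=n_x\times U_\ell n_y$ and $I_{y,\ell}=-U_\ell^{-1}I_{x,\ell}$. The stationarity condition is $\chi_x:=\sum_{\ell\ni x}I_{x,\ell}=0$.

If $T_s$ rotates one link by an angle $s$ about $\xi$, then

$$2R(T_sU,n)\le2R(U,n)+2s\,\xi\cdot I_{x,\ell}+s^2.$$

The argument of §2.3 therefore applies with $2R$ as the cost, $I$ in place of $X$, and $D$ replaced by one. In particular, all minimizers have the same currents for almost every $U$, and the analogue of (2.11) holds.

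Call a stationary pair $(U,n)$ *singular* if some current vanishes, or if all currents at some site are collinear. Up to finitely many choices, a stationary pair is specified by:

- the color field, with $2|\Lambda|$ parameters;
- one number per link, namely the length of the current or, if it vanishes, the remaining rotation angle;
- the directions of the nonzero currents in the planes $n_x^\perp$.

Suppose that $k$ nonzero currents of given lengths meet at a site. The condition $\chi_x=0$ leaves $k-2$ angles if they are not collinear, and at most one otherwise. This number is always at most $2d-2$. For a singular pair it is at most $2d-3$ at some site.

The singular pairs thus form a semialgebraic set of dimension at most

$$2|\Lambda|+|E|+(2d-2)|\Lambda|-1=3|E|-1,$$

whose projection to $SU(2)^E$ is null.

For a nonsingular pair, the currents at $x$ span $n_x^\perp$. Two minimizers with the same currents therefore satisfy $n'_x=\pm n_x$. Since no current vanishes, neighboring signs agree. This proves (III) for $R$.

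Multiplying a link by a rotation about $n_x$ rotates its current at $x$ and leaves its current at the other end fixed. Hence $\chi$ is a submersion at nonsingular pairs. By Sard's theorem, all stationary points are nondegenerate for almost every $U$. Equation (2.16) follows for $R$, with $dU$ written in place of $J\,dV\,dX$ and with the determinant of the Hessian of $R$.

Finally, let $L$ be even and drop the restriction to absolute minima. The Faddeev–Popov integral becomes a sum over all stationary points, weighted by the sign of the determinant. The weights add up to the Euler characteristic $2^{|\Lambda|}$, as in [9].

Put $Q=\sum_\ell n_x\cdot U_\ell n_y$. Reversing $n$ on the odd sublattice sends $Q$ to $-Q$ and permutes the stationary points. It preserves the determinant, because the Hessian changes sign and has even size. The weighted average of $Q$ is therefore zero for almost every $U$.

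At the absolute minimum, however, $Q\ge|E|/(2d)$. To see this, align $n$ along the links of a perfect matching, and give each matched pair an independent random sign. The mean of $Q$ is then $|\Lambda|/2=|E|/(2d)$.

Thus, *at every coupling, the lattice condensate $\langle R\rangle/|E|$ equals one in the unrestricted formula, but is at most $1-1/(2d)$ in Yang-Mills theory II.*
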